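\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title[Operators with equivalent Green functions]{Cones of positive solutions
of elliptic operators with equivalent Green functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the pairs of cones which occur as the cones of positive solutions
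of two elliptic operators with equivalent Green functions. The two cones need
not be affinely homeomorphic. This answers a question of Pinchover.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Martin \cite{Ma} showed that the Green function of a domain determines all its
positive harmonic functions. The same holds for every second order elliptic
operator $P$ which is subcritical, that is, which has a positive minimal Green
function $G_P$. In practice $G_P$ is seldom known more precisely than up to a
bounded factor. One therefore wants to know how much of the cone $\cC(P)$ of
solutions $u\ge0$ of $Pu=0$ can be recovered from such an estimate.

The Green functions of two operators $P_1,P_2$ on the same domain are called
\textit{equivalent} if, for some constant $\Lambda\ge1$,
\begin{equation}\label{equiv}
\Lambda^{-1}G_{P_1}\le G_{P_2}\le\Lambda\,G_{P_1}.
\end{equation}
Pinchover proved that the minimal Martin boundaries are then homeomorphic, and
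that so are the two cones, see \cite{P1}, \cite{P3}. The cones are known to be
\textit{affinely} homeomorphic under additional hypotheses of proximity at
infinity, notably when $P_2-P_1$ is a small perturbation in the sense of
Pinchover \cite{P2} or a semismall one in the sense of Murata \cite{Mu}. For
perturbations of the principal part see Ancona \cite{An2}.

Whether \eqref{equiv} alone makes $\cC(P_1)$ and $\cC(P_2)$ affinely
homeomorphic is recorded as an open question in the discussion of perturbations
in \cite{P3}. We show that it does not, and we find the exact relation between
the two cones which \eqref{equiv} imposes.

\centerline{*****}

A map between convex cones will be called \textit{linear} if it is additive and
positively homogeneous. A \textit{positive form} on a cone $\cC$ is a continuous
linear function which is $>0$ on $\cC\setminus\{0\}$. By a \textit{simplicial
cone} we mean a convex cone $\cC\ne\{0\}$ in a Hausdorff locally convex space
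which is a lattice in its own order $\preccurlyeq$ and has a compact metrizable
base $B=\{\Phi=1\}$, where $\Phi$ is a positive form. By the Choquet--Meyer
theorem \cite{Al}, each $u\in\cC$ is the resultant of a unique finite measure
$\mu_u\ge0$ on the set $\Ext(B)$ of extreme points, and $u\mapsto\mu_u$ is
linear. An affine homeomorphism of simplicial cones fixes the vertex, so it is
linear. After normalization it gives a homeomorphism of the bases which
preserves the extreme points.

Our operators have real, locally H\"older continuous coefficients on a connected
noncompact manifold $\Omega$, for instance a domain in $\RR^n$. With locally
uniform convergence, $\cC(P)$ is a simplicial cone whose order is the pointwise
one. The Martin boundary is a compact subset of the base $B=\{u(x_0)=1\}$, and
the minimal Martin boundary is $\Ext(B)$. We refer to \cite{He} and \cite{P3}
for these facts.

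In Section \ref{sec2} we introduce linear bijections of \textit{bounded
oscillation} between simplicial cones. Such a map may be discontinuous, but its
cluster values at any point are comparable with its value there. We show that
\eqref{equiv} yields a map of this kind. The main result, Theorem \ref{main},
adds the converse: any two simplicial cones related by such a map are the cones
of two operators $-\Delta+1$ and $-\Delta+1+V$ with equivalent Green functions.
The underlying manifold is complete, of any prescribed dimension $n\ge2$, and
$\sup|V|$ is as small as we please. It follows that the closure of the minimal
Martin boundary can contain a single non-minimal point for one operator, while
for the other its non-minimal points form an arbitrary compact metric space
(Corollary \ref{final}). We also give a direct counterexample for the Laplacian
and a uniformly elliptic operator on a plane domain (Example \ref{plane}).

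The proof extends to pairs of cones the representation of a metrizable simplex
by a sequence of matrices, due to Lazar and Lindenstrauss \cite{LL}. The matrices
are then built into a manifold by means of long tubes. Modelling manifolds on
weighted graphs is a familiar source of counterexamples, see in particular Lyons
\cite{Ly}.\\

{\bf Notations}: For $a,b\ge0$ we write $a\approx_\eps b$ if
$e^{-\eps}b\le a\le e^\eps b$. For functions, vectors and matrices this is meant
pointwise or entrywise. A matrix is positive if all its entries are $>0$. We put
$\eps_j=2^{-j}$. The base of a simplicial cone $\cC_i$ is denoted by
$B_i=\{\Phi_i=1\}$.

\section{Linear bijections of bounded oscillation}\label{sec2}

In this section $\cC_1$ and $\cC_2$ are simplicial cones.

\begin{definition}\label{defosc}
Let $T:\cC_1\to\cC_2$ be a linear bijection, and let $\Gamma$ be the closure of
its graph. We say that $T$ has \textit{bounded oscillation} if there is
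$\lambda\ge1$ such that
\begin{equation}\label{osc}
\lambda^{-1}Tu\preccurlyeq v\preccurlyeq\lambda\,Tu
\quad\text{for all }(u,v)\in\Gamma.
\end{equation}
\end{definition}

Then $T^{-1}$ has bounded oscillation too. The compact set of all
$(u,v)\in\Gamma$ with $\Phi_1(u)+\Phi_2(v)=1$ contains no point with $u=0$ or
$v=0$. After enlarging $\lambda$ we may therefore always assume that
\begin{equation}\label{norm}
\lambda^{-1}\Phi_1\le\Phi_2\circ T\le\lambda\,\Phi_1.
\end{equation}
Note that \eqref{osc} holds with constant $1$ exactly when $T$ is a
homeomorphism.

\begin{prop}\label{necessary}
If \eqref{equiv} holds, there is a linear bijection $T:\cC(P_1)\to\cC(P_2)$ of
bounded oscillation.
\end{prop}

\begin{proof}
Exhaust $\Omega$ by smooth relatively compact domains $\Omega_k$. For
$u\in\cC(P_1)$ the reduced function of $u$ on $\overline\Omega_k$ is the
potential $G_{P_1}\sigma_k$ of a measure $\sigma_k\ge0$ on $\partial\Omega_k$,
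which depends linearly on $u$, see \cite{He}. In $\Omega_k$ the function
$G_{P_2}\sigma_k$ is a $P_2$-solution lying between $\Lambda^{-1}u$ and
$\Lambda u$. Let $Tu$ be its limit along a fixed free ultrafilter on $\NN$. Then
$T:\cC(P_1)\to\cC(P_2)$ is linear and $\Lambda^{-1}u\le Tu\le\Lambda u$. Define
$T':\cC(P_2)\to\cC(P_1)$ in the same way.

The map $Qu=u-\Lambda^{-2}T'Tu$ is linear, and $0\le Qu\le(1-\Lambda^{-4})u$.
Hence $\sum_{k\ge0}Q^k$ converges on $\cC(P_1)$ and is a two-sided inverse of
$\Lambda^{-2}T'T$. Thus $T'T$ is bijective. So is $TT'$, and hence so is $T$.
Finally, if $u_k\to u$ and $Tu_k\to v$, then $\Lambda^{-1}u\le v\le\Lambda u$.
This gives \eqref{osc} with $\lambda=\Lambda^2$.
\end{proof}

\begin{remark}\label{bauer}
Let $T$ have bounded oscillation. If $u_k\to u$ in $\Ext(B_1)$, then by
\eqref{osc} every cluster point of $(Tu_k)$ is a non-zero multiple of $Tu$. So
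$u\mapsto Tu/\Phi_2(Tu)$ is a homeomorphism of $\Ext(B_1)$ onto $\Ext(B_2)$,
which recovers Pinchover's theorem on the minimal boundaries. If $\Ext(B_1)$ is
compact, both cones are therefore affinely homeomorphic to the cone of measures
on $\Ext(B_1)$. In any counterexample the minimal boundary must thus fail to be
closed.
\end{remark}

\begin{example}\label{abstract}
Let $\nu=(\nu_k)$ be a sequence of probability measures on $[0,1]$. Let
$\cC_\nu$ consist of all pairs $(\mu,m)$, where $\mu\ge0$ is a finite measure on
$[0,1]$ and $m\in[0,\infty[^\NN$ satisfies $\sum_km_k\nu_k\le\mu$. We use weak
convergence for $\mu$ and coordinatewise convergence for $m$. The base
$B=\{\mu([0,1])=1\}$ is compact and metrizable. The parametrization
$$(\sigma,m)\longmapsto\Bigl(\sigma+\sum_km_k\nu_k,\;m\Bigr)$$
by finite measures $\sigma\ge0$ and summable sequences $m\ge0$ is a linear
bijection. Hence $\cC_\nu$ is simplicial. The extreme points of $B$ are the
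$(\delta_x,0)$ and the $(\nu_k,1_{\{k\}})$. Their closure is obtained by adding
the points $(\mu,0)$ with $\mu$ a cluster point of $(\nu_k)$.

Suppose that $\nu'$ is a second such sequence, with
$\frac12\nu_k\le\nu'_k\le2\nu_k$. Let $T:\cC_\nu\to\cC_{\nu'}$ preserve the
parameters $(\sigma,m)$. Assume that the elements with parameters
$(\sigma^l,m^l)$ converge in both cones, to elements with parameters
$(\sigma,m)$ and $(\sigma',m)$ respectively. For every $N$,
$$\sigma+\sum_{k>N}m_k\nu_k=\lim_l\Bigl(\sigma^l+\sum_{k>N}m^l_k\nu_k\Bigr),$$
and likewise with $\sigma',\nu'$ in place of $\sigma,\nu$. Comparing the right
hand sides and letting $N\to\infty$ we get
$\frac12\sigma\le\sigma'\le2\sigma$. So $T$ has bounded oscillation.

Now let $F\ne\varnothing$ be a compact metric space. The measures with densities
$1+\sum_{j\ge1}2^{-j-1}z_j\cos2\pi jx$, where $z\in[0,1]^\NN$, form a Hilbert
cube, in which we embed $F$. Let every $\nu_k$ be Lebesgue measure, and let
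$(\nu'_k)$ be a sequence in $F$ having all points of $F$ as cluster points. Then
$\overline{\Ext(B)}\setminus\Ext(B)$ is a single point for $\cC_\nu$, and is
homeomorphic to $F$ for $\cC_{\nu'}$.
\end{example}

The next example answers the question of Pinchover directly. It is not used in
the later sections. The underlying domain is of the type studied by Ancona
\cite{An1} and Benedicks \cite{Be}.

\begin{example}\label{plane}
\textit{There are a plane domain $\Omega$ and a smooth symmetric matrix function
$a$, uniformly as close to the identity as we please, such that $P_1=-\Delta$ and
$P_2=-\operatorname{div}(a\nabla\,\cdot\,)$ have equivalent Green functions on
$\Omega$, while $\cC(P_1)$ and $\cC(P_2)$ are not affinely homeomorphic.}

For $0<r\le\frac14$ let $D$ be the union of $\CC\setminus\RR$ and the gaps
$]k-r,k+r[$, $k\in\ZZ$. Let $G$ be its Green function, with singularity
$-\log|z-w|$. For $z=x+iy$ put
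$$g(z)=\frac12\log\Bigl(1+\frac{4|y|}{x^2+(|y|-1)^2}\Bigr),\qquad
b(z)=\operatorname{Re}\sqrt{r^2-z^2}-|y|.$$
In each half-plane, $g$ is the Green function with pole $\pm i$, and $b$ is the
Poisson integral of $\sqrt{(r^2-x^2)^+}$. In particular $0\le b\le r$, and
$b(z)\le\frac12r^2|y|/\operatorname{dist}(z,[-r,r])^2$. Consider
$$s(z)=g(z)+\sum_{k\in\ZZ}\frac5{1+k^2}\,b(z-k).$$
From $1+m^2\le2(1+k^2)+2(k-m)^2$ we obtain, with an absolute constant $C$,
\begin{equation}\label{conv}
\sum_{k\ne m}\frac1{(1+k^2)(k-m)^2}\le\frac C{1+m^2}.
\end{equation}
Across the gap with centre $m$, the jump of the $y$-derivative is
$4/(1+x^2)\le8/(1+m^2)$ for $g$. It is $-2$ for $b(z-m)$, and at most
$4r^2/(k-m)^2$ for $b(z-k)$ with $k\ne m$. By \eqref{conv} the total jump is
negative once $r$ is small, and we fix such an $r$. Then $s\ge0$ is
superharmonic in $D$ with a logarithmic pole at $i$, so $G(i,\cdot)\le s$.

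Fix a small $\rho>0$. By \eqref{conv}, $G(i,k+i\rho)=O(k^{-2})$ as $k\to\infty$.
On the other hand, reflection and the maximum principle give
$$G(i,k+i\rho)-G(-i,k+i\rho)=g(k+i\rho)\sim2\rho\,k^{-2}.$$
The kernels $K_w=G(\cdot,w)/G(i,w)$ therefore satisfy
$\limsup_kK_{k+i\rho}(-i)<1$, whereas $K_k(-i)=1$ by symmetry. Choose
$1\le k_1<k_2<\cdots$ such that $K_{k_l}\to h$ and $K_{k_l+i\rho}\to h'$ locally
uniformly. Then $h\ne h'$.

Put $Y=\{k_1,k_2,\dots\}$ and $\Omega=D\setminus Y$. Take a smooth real function
$\chi$ supported in $\{|z|<r/4\}$ with $\chi(0)=1$, and let
$$\varphi(z)=z+i\rho\sum_{l\text{ odd}}\chi(z-k_l),\qquad
a=(\det\varphi')\,\bigl((\varphi')^{\mathsf T}\varphi'\bigr)^{-1}.$$
For small $\rho$ the map $\varphi$ is a bi-Lipschitz diffeomorphism of $D$, and
$a$ is close to the identity. The $P_2$-solutions on $\Omega$ are the functions
$u\circ\varphi$ with $u$ harmonic on $D\setminus\varphi(Y)$. As $Y$ is polar,
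the two Green functions are $G(z,w)$ and $G(\varphi z,\varphi w)$, up to the
factor $2\pi$. If $z$ and $w$ lie in the same disc $\{|z-k|<r/2\}$, these are
comparable, because there $G$ is bounded away from $0$ and equals
$-\log|z-w|+O(1)$, uniformly in $k$ by periodicity. For all other pairs they are
comparable by Harnack's inequality, applied in each variable.

By the theorems of B\^ocher and Riesz, the extreme positive harmonic functions
on $D\setminus Y$ with value $1$ at $i$ are the $K_w$, $w\in Y$, and the
normalized minimal harmonic functions of $D$. Each such $K_w$ is isolated among
them, being the only one with non-zero flux around $w$. The minimal functions of
$D$ with pole on a given slit form a closed curve, so none of them is isolated.
At most two minimal functions have their pole at infinity \cite{An1}, \cite{Be}.
Hence the isolated extreme points have exactly one accumulation point, namely
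$h$. For $D\setminus\varphi(Y)$ the same argument gives exactly two, $h$ and
$h'$. The two cones are therefore not affinely homeomorphic.
\end{example}

\section{Simultaneous representation of two cones by matrices}\label{sec3}

Throughout this section $T:\cC_1\to\cC_2$ is a linear bijection of simplicial
cones satisfying \eqref{osc} and \eqref{norm}, and $\kappa=2\lambda^3$. We first
approximate the identity maps of both cones by comparable maps of finite rank.
The passage from discontinuous to continuous forms in the proof is a separation
argument of the kind used for local reflexivity, cf.\ \cite{LR}.

\begin{lemma}\label{finite}
Let $\eps>0$, and let $\cF_i$ be a finite set of positive forms on $\cC_i$,
$i=1,2$. There exist a finite set $I$ and, for $x\in I$, non-zero points
$p_{i,x}\in\cC_i$ and positive forms $f_{i,x}$ on $\cC_i$ such that

{\rm(a)} $\sum_{x\in I}\ell(p_{i,x})f_{i,x}\approx_\eps\ell$ for every
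$\ell\in\cF_i$;

{\rm(b)} $p_{2,x}=Tp_{1,x}$ and
$\kappa^{-1}f_{1,x}\le f_{2,x}\circ T\le\kappa f_{1,x}$.
\end{lemma}

\begin{proof}
Partition $\Ext(B_i)$ into finitely many Borel sets, indexed by $\alpha$, on each
of which every $\log\ell$, $\ell\in\cF_i$, has oscillation at most $\eps/2$. Let
$\cC_{i,\alpha}$ consist of those $u$ for which $\mu_u$ is carried by the set
with index $\alpha$. This subcone contains all minorants in $\cC_i$ of its
elements, and $\log(\ell/\Phi_i)$ has oscillation at most $\eps/2$ on
$\cC_{i,\alpha}\setminus\{0\}$. Restriction of $\mu_u$ defines linear maps
$\Pi_{i,\alpha}:\cC_i\to\cC_{i,\alpha}$ whose sum is the identity.

For $x=(\alpha,\beta)$ put $\Pi_x=T^{-1}\Pi_{2,\beta}T\,\Pi_{1,\alpha}$. These
maps add up to the identity of $\cC_1$. We have $T\Pi_xu\in\cC_{2,\beta}$, and
also $\Pi_xu\in\cC_{1,\alpha}$ because $\Pi_xu\preccurlyeq\Pi_{1,\alpha}u$. Let
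$I=\{x:\Pi_x\ne0\}$. Choose $p_{1,x}\in B_1$ in the range of $\Pi_x$, put
$p_{2,x}=Tp_{1,x}$, and define
$$f^0_{1,x}(u)=\Phi_1(\Pi_xu),\qquad
f^0_{2,x}(v)=\frac{\Phi_2(T\Pi_xT^{-1}v)}{\Phi_2(p_{2,x})}.$$
These linear functions, which may be discontinuous, satisfy (a) with $\eps/2$.
By \eqref{osc} and \eqref{norm},
$$\lambda^{-3}f^0_{1,x}(u)\le f^0_{2,x}(v)\le\lambda^3f^0_{1,x}(u),
\qquad(u,v)\in\Gamma,$$
and the same inequalities hold between $\Phi_1(u)$ and $\Phi_2(v)$. For small
$\eta>0$ the functions $f_{i,x}=f^0_{i,x}+\eta\Phi_i$ therefore solve the system
\begin{equation}\label{system}
\begin{cases}
f_{i,x}>0&\text{on }B_i,\\
e^{-\eps}\ell<\sum_x\ell(p_{i,x})f_{i,x}<e^\eps\ell
  &\text{on }B_i,\quad\ell\in\cF_i,\\
\kappa^{-1}f_{1,x}(u)<f_{2,x}(v)<\kappa f_{1,x}(u)
  &\text{on }\{(u,v)\in\Gamma:u\in B_1\}.
\end{cases}
\end{equation}

It remains to solve \eqref{system} by a family $f=(f_{i,x})$ of
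\textit{continuous} linear functions. The system consists of finitely many
conditions $L_s(f)>0$ on compact convex sets $X_s$. Here $L_s(f)$ is an affine
function on $X_s$, continuous when $f$ is, and it depends affinely on $f$.
Suppose there is no continuous solution. In $\prod_sC(X_s)$, separate the convex
set of all $(L_s(f))_s$ with $f$ continuous from the open cone of strictly
positive families. This gives measures $\omega_s\ge0$ on $X_s$, not all zero,
with $\sum_s\int L_s(f)\,d\omega_s\le0$. Omitting those which vanish and denoting
the barycentres of the others by $z_s$, we get
$$\sum_s\omega_s(X_s)\,L_s(f)(z_s)\le0$$
for all continuous $f$. This inequality involves the values of the $f_{i,x}$ at
finitely many points only. On a finite set, any linear function on $\cC_i$ agrees
with a continuous one, by the Hahn--Banach theorem. So the inequality also holds
for the solution of \eqref{system} found above, which is absurd.
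\end{proof}

Choose positive forms $\ell_{i,1}=\Phi_i,\ell_{i,2},\dots$ which separate the
points of $\cC_i$. By compactness of $B_i$ they define the topology of $\cC_i$.
Apply Lemma \ref{finite} successively for $j=1,2,\dots$, with $\eps=\eps_j$, to
obtain $I_j$, $p^j_{i,x}$ and $f^j_{i,x}$. At step $j$ we use the sets
$$\cF_{i,j}=\{\ell_{i,1},\dots,\ell_{i,j}\}\cup\{f^k_{i,x}:k<j,\ x\in I_k\},$$
which increase with $j$. Define positive matrices on $I_j\times I_{j+1}$ by
$$A_{i,j}(x,y)=f^j_{i,x}(p^{j+1}_{i,y}).$$
When only one cone is being considered we drop the index $i$.

\begin{lemma}\label{limit}
Let $a_j\in[0,\infty[^{I_j}$, $1\le j\le k$, satisfy
$a_j\approx_{2\eps_j}A_ja_{j+1}$ for $j<k$, and put $v_j=\sum_xa_j(x)p^j_x$. Then
$\ell(v_j)\approx_{6\eps_j}\ell(v_k)$ for $\ell\in\cF_j$ and $j\le k$. If such
$a_j$ are given for all $j\ge1$, then $v_j$ converges to some $v\in\cC$, and
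$$\ell(v_j)\approx_{6\eps_j}\ell(v)\quad(\ell\in\cF_j),\qquad
a_j(x)\approx_{5\eps_j}f^j_x(v)\quad(x\in I_j).$$
\end{lemma}

\begin{proof}
We have $f^j_x(v_{j+1})=(A_ja_{j+1})(x)\approx_{2\eps_j}a_j(x)$. For
$\ell\in\cF_j$, Lemma \ref{finite} (a) then gives
$$\ell(v_j)\approx_{2\eps_j}\sum_x\ell(p^j_x)f^j_x(v_{j+1})
\approx_{\eps_j}\ell(v_{j+1}).$$
The first assertion follows by iteration. In the infinite case all the sequences
$(\ell_m(v_j))_j$ converge, including $(\Phi(v_j))_j$, and so $v_j$ converges by
compactness. Finally $f^j_x\in\cF_{j+1}$, whence
$f^j_x(v_{j+1})\approx_{3\eps_j}f^j_x(v)$.
\end{proof}

We next arrange that the two sequences of matrices differ by diagonal factors
only. Put $E_j=I_j\times I_{j+1}$, these sets being regarded as disjoint.

\begin{prop}\label{factor}
There are positive matrices $U_j$ on $I_j\times E_j$ and $W_j$ on
$E_j\times I_{j+1}$, and diagonal matrices $\Theta_{i,j}$ on $E_j\times E_j$,
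with the following properties.

{\rm(a)} $\Theta_{1,j}$ is the identity, and the diagonal entries of
$\Theta_{2,j}$ lie in $[\kappa^{-1},\kappa]$.

{\rm(b)} $U_j\Theta_{i,j}W_j\approx_{\eps_j}A_{i,j}$.

{\rm(c)} Put $H_j=W_jU_{j+1}$. For $j<k$ the entries of the two products
$$\Theta_{i,j}H_j\,\Theta_{i,j+1}H_{j+1}\cdots\Theta_{i,k-1}H_{k-1},
\qquad i=1,2,$$
agree within the factor $e^4\kappa^2$.
\end{prop}

\begin{proof}
Let the diagonal entry of $\Theta_{i,j}$ at $(x,y)$ be
$A_{i,j}(x,y)/A_{1,j}(x,y)$. Then (a) holds by Lemma \ref{finite} (b). Put
$$U_j(x',(x,y))=\delta_{xx'}+\eta,\qquad
W_j((x,y),y')=A_{1,j}(x,y)\,\delta_{yy'}+\eta.$$
As $\eta\to0$, the product $U_j\Theta_{i,j}W_j$ tends to the positive matrix
$A_{i,j}$. So (b) holds for small $\eta=\eta_j>0$.

By Lemma \ref{finite} (a) and induction on $k>j$,
$$(A_{i,j}\cdots A_{i,k-1})(x,y)\approx_{\eps_{j+1}+\dots+\eps_{k-1}}
f^j_{i,x}(p^k_{i,y}).$$
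By Lemma \ref{finite} (b), these products for $i=1,2$ agree within the factor
$e^2\kappa$. By (b), the product in (c) is
$\approx_1\Theta_{i,j}W_j\,A_{i,j+1}\cdots A_{i,k-1}\,U_k$, an empty product
being the identity. This proves (c).
\end{proof}

\section{The realization theorem for pairs of cones}\label{sec4}

Fix $n\ge2$ and let $S$ be the unit sphere of $\RR^n$. We need two lemmas on
manifolds with long cylindrical ends.

\begin{definition}
A \textit{block} is a compact connected Riemannian $n$-manifold $N$ together with
a smooth function $q>0$ on $N$, subject to the following conditions. The boundary
of $N$ is a non-empty finite union of copies $S_b$ of $S$, and near it the metric
is a product and $q=1$. For $L=(L_b)$ we form $N(L)$ by attaching a cylinder
$S\times[0,L_b]$ to each $S_b$. We form $N(\infty)$ likewise with half-infinite
cylinders. We put $q=1$ on the cylinders, and a \textit{solution} means a
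solution of $\Delta u=qu$.
\end{definition}

On a cylinder, the mean of a solution over $S\times\{t\}$ has the form
$\alpha e^t+\beta e^{-t}$. The other spherical modes have exponents of modulus
$>1$. Hence a solution which is $O(e^t)$ on a half-infinite cylinder equals
$\alpha e^t+o(1)$ there. In particular, by the maximum principle, $0$ is the only
bounded solution on $N(\infty)$.

\begin{lemma}\label{poisson}
For each $b$ there is a unique solution $\psi_b$ on $N(\infty)$ such that
$\psi_b-e^t$ is bounded on the end $b$ and $\psi_b$ is bounded on the other ends.
It is positive. For every $\eps>0$ there is $L_0$ with the following property. If
all $L_b\ge L_0$, and if $u\ge0$ is a solution on $N(L)$, continuous up to the
boundary, with mean $m_b$ over the far end of the cylinder $b$, then
$$u\approx_\eps\sum_be^{-L_b}m_b\psi_b\quad\text{on }N.$$
\end{lemma}

\begin{proof}
Uniqueness was noted above. By linearity of the Dirichlet problem we need only
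consider solutions $u\ne0$ whose boundary values vanish except at one fixed end
$b$. Take any sequence of such solutions with $\min_aL_a\to\infty$, normalized to
be $1$ at a fixed point of $N$. By Harnack's inequality a subsequence converges
locally uniformly to a solution $u_\infty>0$ on $N(\infty)$. On the cylinders
$u_\infty$ is at most a constant times its spherical mean, again by Harnack's
inequality.

On an end $a\ne b$ the mean of $u$ is a multiple of $\sinh(L_a-t)$. So the mean
of $u_\infty$ is a multiple of $e^{-t}$, and $u_\infty$ is bounded there. On the
end $b$ the mean of $u$ is $\alpha e^t+\beta e^{-t}$, where $\alpha$ and $\beta$
converge along the subsequence. If $\alpha_\infty=\lim\alpha$, then
$u_\infty-\alpha_\infty e^t$ is bounded on that end. As $u_\infty$ cannot be
bounded, $\alpha_\infty>0$. Thus $\psi_b=u_\infty/\alpha_\infty$ exists and is
positive. Moreover $e^{-L_b}m_b=\alpha+\beta e^{-2L_b}\to\alpha_\infty$, so that
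$u/(e^{-L_b}m_b\psi_b)\to1$ uniformly on $N$. Since the original sequence was
arbitrary, the lemma follows.
\end{proof}

We denote by $\tau_N(a,b)>0$ the mean of $\psi_b$ over $S_a$.

\begin{lemma}\label{block}
Let $H$ be a positive matrix on a finite product $E\times E'$, and let $\eps>0$.
There are a block $N$ with $q=1$, whose boundary spheres are indexed by the
disjoint union of $E$ and $E'$, and a number $c>0$, such that
$\tau_N(a,b)\approx_\eps cH(a,b)$ for $a\in E$, $b\in E'$.
\end{lemma}

\begin{proof}
For $a\in E$ take a block $N'_a$ with boundary spheres indexed by $\{a\}\cup E'$.
For $b\in E'$ take a block $N''_b$ with boundary spheres indexed by
$E\cup\{b\}$. Let $q=1$ on all of them. Define real numbers $s_{ab}$ by
$$e^{-s_{ab}}\tau_{N'_a}(a,b)\,\tau_{N''_b}(a,b)=H(a,b).$$
For large $L$, join the sphere $b$ of $N'_a$ to the sphere $a$ of $N''_b$ by a
cylinder of length $L+s_{ab}$. The result is a block $N$.

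Fix $b\in E'$ and let $u$ be the function $\psi_b$ of $N$. Apply Lemma
\ref{poisson} to $u$ on each of the small blocks, letting the length of its free
end tend to infinity. The free end $b$ then contributes with coefficient $1$, and
the other free ends with coefficient $0$. The maximum $m$ of $u$ over the small
blocks thus satisfies $m\le C+Ce^{-L}m$, with $C$ independent of $L$. So $m$
stays bounded as $L\to\infty$. It follows that the mean of $u$ over the sphere
$a$ of $N''_{b'}$ tends to $\tau_{N''_b}(a,b)$ if $b'=b$, and to $0$ otherwise.
Lemma \ref{poisson} on $N'_a$ now gives $e^L\tau_N(a,b)\to H(a,b)$. Take $L$
large and $c=e^{-L}$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
For simplicial cones $\cC_1$ and $\cC_2$ the following are equivalent.

{\rm(i)} There are subcritical operators $P_1,P_2$ on some manifold, with
equivalent Green functions, such that $\cC(P_i)$ is affinely homeomorphic to
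$\cC_i$ for $i=1,2$.

{\rm(ii)} There is a linear bijection $\cC_1\to\cC_2$ of bounded oscillation.

{\rm(iii)} For every $n\ge2$ and $\delta>0$ there are a complete Riemannian
$n$-manifold $M$ and a smooth function $V$ on $M$, with $|V|\le\delta$, such that
{\rm(i)} holds with $P_1=-\Delta+1$ and $P_2=-\Delta+1+V$.
\end{theorem}

To prepare the proof we assume (ii) and construct $M$ and $V$ from the matrices
of Proposition \ref{factor}. We may suppose that $\delta\le\frac12$.

Let $\chi:\RR\to[0,1]$ be smooth, equal to $1$ on $]-\infty,\frac13]$ and to $0$
on $[\frac23,\infty[$. For $\theta\in[\kappa^{-1},\kappa]$ put
$$w_\theta(t)=\theta^{\chi(t/R)}e^{t-R},\qquad q_\theta=w_\theta''/w_\theta.$$
Then $q_1=1$, and $q_\theta=1+O(1/R)$ uniformly in $t$ and $\theta$. Fix $R$ so
large that $|q_\theta-1|\le\delta$. The block $S\times[0,R]$ with the function
$q_\theta$ will be called a \textit{gate}. Its lower sphere is $t=0$ and its
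upper sphere is $t=R$. The functions of Lemma \ref{poisson} for the upper and the
lower end are
$$\psi_+=w_\theta,\qquad
\psi_-(t)=2\theta e^{-R}w_\theta(t)\int_t^\infty w_\theta^{-2}.$$
On the gate both lie between positive constants depending only on $\kappa$ and
$R$, and $\psi_+(0)=\theta e^{-R}$.

Let $N_0$ be a block with $q=1$ and boundary spheres indexed by $E_1$. For
$j\ge1$, Lemma \ref{block} provides a block $N_j$ with $q=1$, with boundary
spheres indexed by $E_j\cup E_{j+1}$, such that
\begin{equation}\label{tau}
\tau_{N_j}(a,b)\approx_{\eps_j/2}c_jH_j(a,b),\qquad a\in E_j,\ b\in E_{j+1}.
\end{equation}
We write $\psi_{j,b}$ for the functions of Lemma \ref{poisson} on $N_j$. For each
$a\in E_j$ take a gate $Z_a$, said to be of level $j$. Join its lower sphere to
the sphere $a$ of $N_{j-1}$, and its upper sphere to the sphere $a$ of $N_j$,
both by cylinders of length $L_j\ge3$. We obtain a complete connected manifold
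$M$. On $Z_a$ put $V=q_\theta-1$, where $\theta$ is the diagonal entry of
$\Theta_{2,j}$ at $a$. Elsewhere put $V=0$. The operators $P_1,P_2$ of (iii) are
subcritical, since their potentials are $\ge\frac12$.

The blocks have been fixed before the lengths. In what follows, $C_j$ denotes
constants which may depend on $N_{j-1}$, $N_j$, $\kappa$ and $R$, but not on any
of the lengths. Each $L_j$ will be subject to finitely many lower bounds,
depending only on $j$, $N_{j-1}$, $N_j$ and the gates. All these requirements can
therefore be met simultaneously.

Let $M_j$ be the compact part of $M$ bounded by the lower spheres of the gates of
level $j$. Let $m_j=m_j(u)\in\RR^{E_j}$ be the vector of the means of a function
$u$ over these spheres. Put
$$d_j=e^{-L_j},\qquad\gamma_j=c_jd_jd_{j+1}e^{-R}.$$

\begin{lemma}\label{transfer}
If the lengths are large enough, every $P_i$-solution $u\ge0$ on $M_{j+1}$ which
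is continuous up to the boundary satisfies

{\rm(a)} $u\approx_{\eps_j/4}d_{j+1}\sum_{b\in E_{j+1}}m_{j+1}(b)\,\psi_{j,b}$ on
$N_j$, for $j\ge0$;

{\rm(b)} $m_j\approx_{\eps_j}\gamma_j\Theta_{i,j}H_jm_{j+1}$, for $j\ge1$.
\end{lemma}

\begin{proof}
Harnack's inequality in the unit neighbourhood of $N_j$ gives
$\max_{N_j}u\le C_j\min_{N_j}u$. By the maximum principle, $u\le\max_{N_j}u$ in
the part of $M$ below $N_j$. When Lemma \ref{poisson} is applied to $N_j$, the
terms belonging to $E_j$ are therefore together at most $C_jd_ju$. This gives
(a), once $L_j$ and $L_{j+1}$ are large.

Let $a\in E_j$, and let $m^+$ and $m^-$ be the means of $u$ over the spheres $a$
of $N_j$ and $N_{j-1}$ respectively. By (a) for $j-1$ and the bounds just noted,
$m^-\le C_jd_jm^+$. Lemma \ref{poisson} for the gate $Z_a$ thus shows, for large
$L_j$, that
$$m_j(a)\approx_{\eps_j/4}d_je^{-R}\,\Theta_{i,j}(a,a)\,m^+.$$
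By (a) and \eqref{tau}, $m^+\approx_{3\eps_j/4}c_jd_{j+1}(H_jm_{j+1})(a)$. This
proves (b).
\end{proof}

\begin{prop}\label{cones}
For $i=1,2$ the cone $\cC(P_i)$ is affinely homeomorphic to $\cC_i$.
\end{prop}

\begin{proof}
We drop the index $i$. For a solution $u\ge0$ on $M_k$ and for $j\le k$ put
$$a_j(u)=\gamma_1\cdots\gamma_{j-1}\,U_jm_j(u),\qquad
J_ju=\sum_{x\in I_j}a_j(u)(x)\,p^j_x.$$
For $j<k$, Lemma \ref{transfer} (b) reads
\begin{equation}\label{ma}
\gamma_1\cdots\gamma_{j-1}\,m_j(u)\approx_{\eps_j}\Theta_jW_j\,a_{j+1}(u).
\end{equation}
Hence $a_j(u)\approx_{2\eps_j}A_ja_{j+1}(u)$, by Proposition \ref{factor} (b).
According to Lemma \ref{limit}, $Ju=\lim_jJ_ju$ exists for $u\in\cC(P)$, and
$\ell(Ju)\approx_{6\eps_j}\ell(J_ju)$ for $\ell\in\cF_j$. Since each $J_j$ is
linear and continuous, so is $J:\cC(P)\to\cC$.

Suppose that $Ju=Jw$. Lemma \ref{limit} gives
$a_{j+1}(u)\approx_{5\eps_j}a_{j+1}(w)$, and then
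$m_j(u)\approx_{7\eps_j}m_j(w)$ by \eqref{ma}. By Lemma \ref{transfer} (a) we
have $u\approx_{8\eps_j}w$ on $N_{j-1}$, and hence also below $N_{j-1}$ by the
maximum principle. Letting $j\to\infty$ we get $u=w$.

Next let $v\in\cC$, and put $a_{k+1}=(f^{k+1}_x(v))_{x\in I_{k+1}}$. Let $u_k$ be
the solution on $M_k$ which is constant on each boundary sphere, with
$$\gamma_1\cdots\gamma_{k-1}\,m_k(u_k)=\Theta_kW_k\,a_{k+1}.$$
Lemma \ref{limit} applies to $a_1(u_k),\dots,a_k(u_k),a_{k+1}$. Together with
Lemma \ref{finite} (a) at step $k+1$ it yields
$$\ell(J_ju_k)\approx_{7\eps_j}\ell(v),\qquad\ell\in\cF_j,\ j\le k.$$
Taking $j=1$ and $\ell=\Phi$ we see that $m_1(u_k)$ is bounded. By Harnack's
inequality a subsequence of $(u_k)$ converges to some $u\in\cC(P)$. The last
display passes to the limit, and so $Ju=v$.

Thus $J$ is a continuous linear bijection. It is proper, since $\Phi\circ J$ has
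a positive minimum on a compact base of $\cC(P)$. Hence it is a homeomorphism.
\end{proof}

\begin{prop}\label{green}
If the lengths are large enough, the Green functions $G_1$ and $G_2$ of $P_1$ and
$P_2$ are equivalent.
\end{prop}

\begin{proof}
The constants in $\asymp$ and $\lesssim$ will depend only on $n$, $\kappa$ and
$R$. Fix $b\in E_k$ and an interior point $y$ of $Z_b$, and write
$g=G_i(\cdot,y)$. We begin by comparing the two functions $g$ on the gates of
level $\le k$.

\textit{The gate $Z_b$.} Let $Z'$ and $Z''$ be obtained by prolonging $Z_b$ at
both ends, by the lengths $1$ and $2$ respectively. The potentials lie in
$[\frac12,\frac32]$. Hence $\int_Mg\le2$, and $g$ majorizes the Dirichlet Green
function of $-\Delta+\frac32$ on $Z''$. With Harnack's inequality this shows that
$g\asymp1$ on $\partial Z'$. On $Z'$, therefore, $g$ is the sum of a function
$\asymp1$ and the Dirichlet Green function of $P_i$. The latter lies between
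those of $-\Delta+\frac32$ and $-\Delta+\frac12$, which are comparable on
$Z_b\times Z_b$. It follows that $G_1(\cdot,y)\asymp G_2(\cdot,y)$ on $Z_b$, and
that the means of $g$ over the two boundary spheres of $Z_b$ are $\asymp1$.

\textit{The other gates of level $k$.} Since $g$ is the increasing limit of
Dirichlet Green functions, the maximum principle gives $g\lesssim1$ outside $Z'$,
and $g\le\max_{N_k}g$ above $N_k$. Likewise $g\le\max_{N_{k-1}}g$ below
$N_{k-1}$. Apply Lemma \ref{poisson} to $N_{k-1}$ and to $N_k$. As in the proof
of Lemma \ref{transfer}, the terms belonging to $E_{k-1}$ and $E_{k+1}$ can be
absorbed in the left hand side. For $l=k-1$ and $l=k$ we obtain
\begin{equation}\label{two}
g\asymp d_k\sum_{a\in E_k}m_{l,a}\,\psi_{l,a}\quad\text{on }N_l,
\end{equation}
where $m_{l,a}\lesssim1$ is the mean of $g$ over the boundary sphere of $Z_a$
which faces $N_l$. Thus $g\le C_kd_k$ on both blocks. For $a\ne b$, the maximum
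principle in the tube through $Z_a$ then gives $m_{l,a}\le C_kd_k$. As
$m_{l,b}\asymp1$, \eqref{two} reduces for large $L_k$ to
$g\asymp d_k\psi_{l,b}$ on $N_l$. Lemma \ref{poisson} for the gate $Z_a$,
$a\ne b$, now shows that
$$g\asymp d_k^2\bigl(\tau_{N_{k-1}}(a,b)+\tau_{N_k}(a,b)\bigr)
\quad\text{on }Z_a.$$
The right hand side does not depend on $i$.

\textit{The gates of level $j<k$.} The function $g$ is a solution on $M_k$, so
Lemma \ref{transfer} (b) gives
$$m_j(g)\approx_1\gamma_j\cdots\gamma_{k-1}\,
\Theta_{i,j}H_j\cdots\Theta_{i,k-1}H_{k-1}\,m_k(g).$$
We have just seen that the vectors $m_k(g)$ for $i=1,2$ are comparable. By
Proposition \ref{factor} (c), so are the vectors $m_j(g)$. By Harnack's
inequality, $g\asymp m_j(g)(a)$ on $Z_a$ for $a\in E_j$.

Let $Z$ be the union of all gates. By symmetry and continuity we have proved that
$G_1\asymp G_2$ on $Z\times Z$. The components of $M\setminus Z$ are relatively
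compact, and $P_1=P_2$ on them. For $y$ in the interior of $Z$ the maximum
principle extends the comparison to all $x\in M$. By continuity and symmetry it
holds whenever $x$ or $y$ belongs to $Z$. Finally let $y$ lie in a component $O$
of $M\setminus Z$. Let $G_O$ be the Dirichlet Green function of $-\Delta+1$ on
$O$, extended by $0$. The functions $G_i(\cdot,y)-G_O(\cdot,y)$ solve the same
equation off $Z$ and are comparable on $Z$. They are therefore comparable on $M$,
and so are $G_1(\cdot,y)$ and $G_2(\cdot,y)$.
\end{proof}

\noindent{\it Proof of Theorem \ref{main}.} Bounded oscillation is preserved
under composition with linear homeomorphisms, so (i) implies (ii) by Proposition
\ref{necessary}. Propositions \ref{cones} and \ref{green} show that (ii) implies
(iii). It is clear that (iii) implies (i). \hfill$\square$

\begin{cor}\label{final}
Let $n\ge2$ and $\delta>0$, and let $F$ be a compact metric space with more than
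one point. There are a complete Riemannian $n$-manifold and a smooth function $V$
on it, with $|V|\le\delta$, such that $P_1=-\Delta+1$ and $P_2=P_1+V$ have
equivalent Green functions and the following hold.

{\rm1.} The closure of the minimal Martin boundary of $P_1$ contains exactly one
non-minimal point. For $P_2$ the non-minimal points of this closure form a space
homeomorphic to $F$.

{\rm2.} The cones $\cC(P_1)$ and $\cC(P_2)$ are not affinely homeomorphic, and no
homeomorphism between the minimal Martin boundaries extends to a homeomorphism
between the Martin boundaries.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} to the two cones of Example \ref{abstract}. This gives
assertion 1, and assertion 2 follows from it.
\end{proof}

\end{document}
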